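\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\ov{\overline}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}

\title{Skew-self-adjoint Dirac systems with locally summable potentials:
inverse problem, description of Weyl functions and a sharp bound for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The inverse problem is solved for skew-self-adjoint Dirac systems with locally
summable rectangular potentials $v$. The Weyl function is shown to exist and to
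determine $v$ whenever $\lim_{\delta\to0}\sup_x\int_x^{x+\delta}\|v\|<\pi/2$.
The constant $\pi/2$ is sharp: at this value every holomorphic function is the
Weyl function of a scalar potential with an arbitrarily prescribed initial part.
For general locally summable potentials, the Weyl functions whose Weyl solutions
have norms of at most exponential growth are characterized, and $v$ is recovered
from them.
\end{abstract}

MSC(2020): 34A55, 34B20, 34L40.

Keywords: {\it Weyl function, skew-self-adjoint Dirac system, rectangular
potential, inverse problem, characterization, Borg--Marchenko theorem,
non-uniqueness.}

\section{Introduction}
This paper deals with the skew-self-adjoint Dirac system
\begin{equation}\label{sys}
y'(x,z)=\big(\I zj+jV(x)\big)y(x,z)\qquad (x\ge0),
\end{equation}
\[
j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\qquad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix},\qquad m=m_1+m_2,
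\]
which is the spectral problem of the focusing matrix nonlinear Schr\"odinger
equation. The $m_1\times m_2$ potential $v$ is always assumed to be locally summable.

Fritzsche, Kirstein, Roitberg and Sakhnovich
\cite[Theorems 3.14 and 4.1]{FKRS} recovered bounded potentials from the Weyl
function. They also defined Weyl functions for locally summable potentials, by
square integrability of solutions (see also \cite{CG}), but did not treat the
inverse problem in that class. Later, locally bounded potentials were recovered
from generalized Weyl functions (GW-functions), and sufficient conditions for a
function to be a GW-function were given; see \cite[Ch.~3]{SSR} and \cite{S1}.
Existence of the Weyl function for $v\in L^1(0,\infty)$ is proved in \cite{S4},
where it is also remarked, without proof, that local boundedness can be relaxed.
For self-adjoint systems, the inverse problem and the characterization of Weyl
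functions are settled for locally square-summable potentials \cite{S2,S3}.
On a finite interval, square summable potentials of non-self-adjoint Dirac
operators (that is, $L^p$ potentials with $m_1=m_2$) were related to accelerants by
Mykytyuk and Puyda \cite{MP}.

Our results are stated in terms of the quantity
\begin{equation}\label{om}
\omega(v)=\lim_{\delta\to0}\ \sup_{x\ge0}\int_x^{x+\delta}\|v(t)\|\,dt .
\end{equation}
It vanishes for bounded, summable and periodic potentials, and whenever
$\sup_x\int_x^{x+1}\|v\|^p<\infty$ for some $p>1$. We prove the following.
\begin{itemize}
\item If $\omega(v)<\pi/2$, then the Weyl function exists, is unique, and
determines $v$ by an explicit procedure (Theorem \ref{Tsub}).
\item The bound $\pi/2$ is sharp for all $m_1,m_2$. For $m_1=m_2=1$,
\emph{every} holomorphic function is the Weyl function of a potential with
$\omega(v)\le\pi/2$, and this potential may be prescribed arbitrarily on a
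finite interval (Theorem \ref{Tuni}). Thus the Borg--Marchenko theorem fails
for \eqref{sys}, even for smooth potentials.
\item With no restriction on $v$, a \emph{regular} Weyl function
(Definition \ref{DW}) determines $v$. Regular Weyl functions coincide with
GW-functions, and we give necessary and sufficient conditions describing them
(Theorems \ref{Teq} and \ref{Tmain}).
\end{itemize}
To our knowledge these three statements are new. The finite interval theory of
Section \ref{FI} is a version, for rectangular summable potentials, of Krein's
method of accelerants \cite{Kr,AGKLS,MP} and of Simon's $A$-function approach
\cite{Si}. The sources of the tools used for Theorem \ref{Tuni} are named in
Section \ref{NU}.

We write $\BC_M=\{z:\Im z>M\}$ for $M\ge0$, $\BC_+=\BC_0$ and $\eta=\Im z$.
Vectors carry the Euclidean norm $|\cdot|$ and matrices the operator norm.
The letter $C$ denotes constants which may change from line to line. The
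fundamental solution of \eqref{sys} with $u(0,z)=I_m$ is denoted by $u(x,z)$.

\section{Direct problem}\label{DP}
Since $jV$ is skew-Hermitian, all nonzero solutions of \eqref{sys} satisfy
\begin{equation}\label{bas}
\big|(\log|y|)'\big|\le|\eta|,\qquad\text{and}\qquad u(x,\ov z)^*u(x,z)=I_m .
\end{equation}
For an $m_2\times m_1$ matrix function $\vp$ put
\[
Y(x,z)=u(x,z)\col{I_{m_1}}{\vp(z)},\qquad
\mathcal I(z)=\int_0^\infty\|Y(x,z)\|^2dx .
\]
\begin{Dn}\label{DW}
A function $\vp$ holomorphic in $\BC_M$ is a \emph{Weyl function} in $\BC_M$
if $\mathcal I(z)<\infty$ for all $z\in\BC_M$ {\rm(\cite[Definition 2.8]{FKRS})}.
It is called \emph{regular} if $\mathcal I(z)\le C\E^{C\eta}$ in some half-plane.
Weyl functions which coincide in some half-plane are identified.
\end{Dn}

\begin{Pn}\label{Pex}
Let $\omega(v)<\pi/2$. Then there is $M>0$ such that for each $z\in\BC_M$
exactly one matrix $\vp(z)$ satisfies $\mathcal I(z)<\infty$. The function $\vp$
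is holomorphic and $\|Y(x,z)\|\le C\E^{-\eta x/4}$ in $\BC_M$. In particular,
$\vp$ is a regular Weyl function.
\end{Pn}
\begin{proof}
Choose $0<\mu<\pi/2$ and $\delta>0$ so that $\int_J\|v\|\le\mu(1+|J|/\delta)$ for
all intervals $J$. Choose $0<a<\pi/6$ with $2a<\pi/2-\mu$, and put
$M=8\mu/(\delta\sin2a)$. Let $z\in\BC_M$. For a nonzero solution $y$ with blocks
$y_1,y_2$, define $\theta(x)\in[0,\pi/2]$ by $|y_2|=|y|\sin\theta$. From
\eqref{sys} we get
\begin{equation}\label{pr}
(\log|y|)'=-\eta\cos2\theta,\qquad |\theta'-\eta\sin2\theta|\le\|v\|,
\end{equation}
the inequality being valid almost everywhere on the set where $0<\theta<\pi/2$.

Suppose $y_2(l)=0$. Then $\theta<\pi/2-a$ on $[0,l]$. Otherwise, on some interval
$J$ the angle would pass from $\pi/2-a$ down to $a$ while staying between these
values, and \eqref{pr} would give the contradiction
\[
2a-\pi/2\ge\eta|J|\sin2a-\mu(1+|J|/\delta)\ge-\mu .
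\]
For $x\le l$ let $E=\{t\le x:\theta(t)>a\}$. Integrating the derivative of
$\max(\theta,a)$ over $[0,x]$, we obtain
$\eta|E|\sin2a\le\pi/2+\mu(1+x/\delta)$. Hence
$\eta|E|\le\pi/\sin2a+\eta x/8$. Outside $E$ we have $\cos2\theta\ge1/2$, and so
\begin{equation}\label{dec}
|y(x)|\le\E^{-\eta x/2+2\eta|E|}|y(0)|\le C\E^{-\eta x/4}|y(0)|,\qquad
C=\E^{2\pi/\sin2a}.
\end{equation}
The initial values of the solutions with $y_2(l)=0$ therefore form the graph of a
matrix $\vp_l(z)$ with $\|\vp_l\|\le\cot a$, holomorphic in $\BC_M$. By Montel's
theorem a sequence $\vp_l$ with $l\to\infty$ converges to a holomorphic $\vp$,
and \eqref{dec} gives the bound on $Y$.

If $y_1(0)=0$, the same argument applies to $\pi/2-\theta$ with the direction of
$x$ reversed, and gives $|y(x)|\ge C^{-1}\E^{\eta x/4}|y(0)|$. Such a solution is
not square integrable unless it vanishes. Hence $\vp(z)$ is unique.
\end{proof}

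\section{The inverse problem on a finite interval}\label{FI}
Put $\wh f(z)=\int_0^\infty\E^{2\I zt}f(t)\,dt$, where functions given on a finite
interval are extended by zero. For transforms $F,G$ of finite matrix measures on
$[0,\infty)$, we write $F\equiv G\pmod x$ if the measures agree on $[0,x)$. Such
congruences may be multiplied. If $c\in L^1$, then $I+\wh c$ has an inverse
modulo $x$ of the same form, because Volterra convolution equations are
uniquely solvable.

\begin{La}\label{Lrep}
There is $a(x,\cdot)=\{a_{ik}\}_{i,k=1}^2\in L^1(0,x)$ such that
\begin{equation}\label{Psi}
\Psi(x,z):=\E^{\I zx}u(x,z)=\begin{bmatrix}\E^{2\I zx}I_{m_1}&0\\0&I_{m_2}\end{bmatrix}
+\int_0^x\E^{2\I zt}a(x,t)\,dt .
\end{equation}
Here $a_{21}$ is a sum of real multilinear terms in $v$, one of each odd degree,
the linear term being $-v^*$, and $a_{22}$ is a sum of such terms, one of each even
degree $n\ge2$. For $1\le p\le\infty$, the term of degree $n$, evaluated at
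$v_1,\dots,v_n$, has $L^p$ norm at most $\|v_1\|_p\|v_2\|_1\cdots\|v_n\|_1$.
For $v_1=\dots=v_n$ this bound may be divided by $(n-1)!$.
\end{La}
\begin{proof}
Solve $\Psi'=(\I z(I_m+j)+jV)\Psi$ by successive approximations. The $n$-th term
is block diagonal for even $n$ and block off-diagonal for odd $n$. Its nonzero
blocks have the form
\[
\pm\int_{0<t_1<\dots<t_n<x}\E^{2\I z\lambda}\,w_n(t_n)\cdots w_1(t_1)\,dt_1\cdots dt_n,
\]
where the $w_k$ equal $v$ and $v^*$ alternately, and $\lambda\in[0,x]$ is the
total length of every second interval of the partition of $(0,x)$ by the $t_k$.
Since $\partial\lambda/\partial t_1=\pm1$, we may take $\lambda$ as a variable in
place of $t_1$. Minkowski's inequality gives the bounds.
\end{proof}

Put $b_x(t)=a(x,x-t)^*$. By \eqref{bas},
\begin{equation}\label{sharp}
\Psi^\sharp(x,z):=\E^{\I zx}u(x,z)^{-1}
=\begin{bmatrix}I_{m_1}&0\\0&\E^{2\I zx}I_{m_2}\end{bmatrix}+\wh{b_x}(z),
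\qquad \Psi\Psi^\sharp=\E^{2\I zx}I_m .
\end{equation}

\begin{La}\label{LA}
There is a unique $m_2\times m_1$ function $A\in L^1(0,x)$ such that
\begin{equation}\label{A1}
\Psi(x,\cdot)\col{I_{m_1}}{\wh A}\equiv0\pmod x .
\end{equation}
It also satisfies
\begin{equation}\label{A2}
\begin{bmatrix}-\wh A&I_{m_2}\end{bmatrix}\Psi^\sharp(x,\cdot)\equiv0\pmod x .
\end{equation}
The functions obtained for different $x$ agree on their common domain.
\end{La}
\begin{proof}
We have $\Psi\Psi^\sharp\equiv0$, and $\Psi^\sharp_{11}$, $\Psi_{22}$ are
invertible modulo $x$. Hence $\wh A\equiv\Psi^\sharp_{21}(\Psi^\sharp_{11})^{-1}$
solves \eqref{A1}. The second row of \eqref{A1} gives
$\wh A\equiv-\Psi_{22}^{-1}\Psi_{21}$. This proves uniqueness and, together with
$\Psi\Psi^\sharp\equiv0$, relation \eqref{A2}. For $x'<x$ we have
$\Psi(x,\cdot)=\wt\Psi\,\Psi(x',\cdot)$, where $\wt\Psi$ corresponds to
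$v(x'+\cdot)$ on $(0,x-x')$. Multiplying \eqref{A1} by $\wt\Psi^\sharp$ and
dividing by $\E^{2\I z(x-x')}$, we get \eqref{A1} for $x'$.
\end{proof}
We call $A$ the \emph{$A$-function} of $v$. For any $A\in L^1(0,l)$ and $x\le l$,
define an operator on $\BC^m$-valued functions on $(0,x)$ by
\[
\Big(K_x\col{f_1}{f_2}\Big)(t)=
\col{\int_t^xA(s-t)^*f_2(s)\,ds}{-\int_0^tA(t-s)f_1(s)\,ds}.
\]

\begin{Tm}\label{Tfin}
For every $1\le p\le\infty$, the map $v\mapsto A$ is a bijection of
$L^p_{m_1\times m_2}(0,l)$ onto $L^p_{m_2\times m_1}(0,l)$. The operators $I+K_x$
are invertible in $L^1(0,x)$, and $v$ is recovered from $A$ by the formulas
\begin{gather}
b_x=(I+K_x)^{-1}\begin{bmatrix}0&-A(x-t)^*\\A(t)&0\end{bmatrix},\label{rec1}\\
U(x)=I_m+\int_0^xb_x(t)^*dt,\qquad jV(x)=U'(x)U(x)^*.\label{rec2}
\end{gather}
\end{Tm}
\begin{proof}
{\bf Step 1.} Write $A=A_0+A_1$ with $\|A_0\|_1\le1/4$ and $A_1$ bounded, and split
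$K_x=K^0+K^1$ accordingly. Then $\|K^0\|\le1/2$ in $L^1$ and in $L^\infty$, and
$K^1$ maps $L^1$ into $L^\infty$ with norm at most $2\|A_1\|_\infty$. In $L^2$ the
operator $K_x$ is skew-adjoint, so $\|(I+K_x)^{-1}\|\le1$ there. If $f\in L^1$ and
$(I+K_x)f=0$, then $f=-(I+K^0)^{-1}K^1f$ is bounded, hence zero. For $h\in L^1$
put $h_0=(I+K^0)^{-1}h$. Then $f=h_0-(I+K_x)^{-1}K^1h_0$, with the inverse taken
in $L^2$, solves $(I+K_x)f=h$. Thus $I+K_x$ is invertible in $L^1(0,x)$, and the
norms of the inverses are bounded uniformly in $x\le l$.

{\bf Step 2.} Let $A$ be the $A$-function of $v$, and let $b^1,b^2$ be the block
rows of $b_x$. Write \eqref{A1} in terms of kernels, take adjoints and replace $t$
by $x-t$. This gives the first of the equations
\begin{align*}
b^1(t)+\int_t^xA(s-t)^*b^2(s)\,ds&=\begin{bmatrix}0&-A(x-t)^*\end{bmatrix},\\
b^2(t)-\int_0^tA(t-s)b^1(s)\,ds&=\begin{bmatrix}A(t)&0\end{bmatrix},
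\end{align*}
and the second one is \eqref{A2}. So \eqref{rec1} holds. By \eqref{Psi},
$U(x)=u(x,0)$. This matrix is unitary and satisfies $U'=jVU$, which proves
\eqref{rec2} and injectivity. If $v\in L^p$, then $a_{21}\in L^p$, and
$\wh A\equiv-\Psi_{22}^{-1}\Psi_{21}$ shows that $A\in L^p$.

{\bf Step 3.} We claim that, on any interval, each $A\in L^p$ with
$\|A\|_1\le1/10$ is the $A$-function of some $v\in L^p$. For $\|v\|_1\le1/5$,
expand $-\Psi_{22}^{-1}\Psi_{21}$ in a Neumann series. The $A$-function of $v$
takes the form $v^*+\mathcal N(v)$, where by Lemma \ref{Lrep} the multilinear
series $\mathcal N$ has the majorant $\varrho/(1-2\varrho^2)-\varrho$ in
$\varrho=\|v\|_1$. Hence on this ball $\mathcal N$ has Lipschitz constant at most
$1/2$ in $L^1$, and $\|\mathcal N(v)\|_p\le\|v\|_p/2$. The iterations of
$v\mapsto(A-\mathcal N(v))^*$, started at $0$, stay in the ball, converge in
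$L^1$ and are bounded in $L^p$. Their limit is the required potential.

{\bf Step 4.} Let $A\in L^p(0,l)$ be arbitrary. Suppose that $0\le x<l$ and that
$v\in L^p(0,x)$ has the $A$-function $A|_{(0,x)}$. By \eqref{A1},
\[
\Psi(x,z)\col{I_{m_1}}{\wh A}=\E^{2\I zx}\col{I_{m_1}+\wh c}{\wh d},\qquad
\begin{aligned}c(t)&=(a_{12}*A)(x+t),\\ d(t)&=(A+a_{22}*A)(x+t).\end{aligned}
\]
By Steps 1 and 2, $\|a(x,\cdot)\|_1\le C$ with $C$ depending only on $A$ and $l$.
The norms of $c$ and $d$ in $L^1(0,\delta)$ are therefore at most
$(1+C)\sup_t\int_t^{t+\delta}\|A\|$. This is at most $1/20$ for some $\delta>0$
which does not depend on $x$. Define $\wt A\in L^p(0,\delta)$ by requiring that
its transform be congruent to $\wh d\,(I+\wh c)^{-1}$ modulo $\delta$. Then
$\|\wt A\|_1\le1/19$, and by Step 3 it is the $A$-function of some
$\wt v\in L^p(0,\delta)$. Putting $v(x+t)=\wt v(t)$, we obtain \eqref{A1} with
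$x+\delta$ in place of $x$. After finitely many steps $v$ is defined on $(0,l)$.
\end{proof}

For bounded $v$, the first block row of $U$ in \eqref{rec2} is the function
$\beta$ of \cite[Proposition 3.13]{FKRS}. Here both rows come from one linear
equation.

It remains to find $A$ from a Weyl function. If $\vp$ is holomorphic and bounded
in $\BC_M$, the Paley--Wiener theorem gives a unique $\Phi$ such that
\begin{equation}\label{Phi}
\vp(z)=2\I z\int_0^\infty\E^{2\I zx}\Phi(x)\,dx,\qquad
\E^{-2\eta x}\Phi(x)\in L^2(0,\infty)\quad(\eta>M).
\end{equation}
It is computed by Fourier inversion on any line $\Im z=\eta>M$. We write $A_l$
for the restriction of $A$ to $(0,l)$.

\begin{La}\label{LPW}
Let $\vp$ be holomorphic and bounded in $\BC_M$, and let $A_l\in L^1(0,l)$. Then
$\Phi(x)=-\int_0^xA_l$ a.e.\ on $(0,l)$ if and only if
$\vp-\wh{A_l}=O(\E^{-2l\eta})$ uniformly in $\BC_M$.
\end{La}
\begin{proof}
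The function associated with $\wh{A_l}$ by \eqref{Phi} is $-\int_0^xA_l$. So we
may assume $A_l=0$. If $\E^{-2\I zl}\vp$ is bounded, we apply \eqref{Phi} to it
and see that $\Phi=0$ on $(0,l)$. Conversely, let $\Phi=0$ on $(0,l)$. Then
$\E^{-2\I zl}\vp=O(|z|)$ in $\BC_{M+1}$, and this function is bounded for
$M<\eta\le M+1$. By the Phragm\'en--Lindel\"of theorem it is bounded in $\BC_M$.
\end{proof}

For the $A$-function of $v$ and any $\vp$, relation \eqref{A1} yields, uniformly
in $\BC_+$,
\begin{equation}\label{key}
\E^{\I zl}Y(l,z)=\col{\Psi_{12}(l,z)}{\Psi_{22}(l,z)}\big(\vp(z)-\wh{A_l}(z)\big)
+O(\E^{-2l\eta}).
\end{equation}
By \eqref{Psi}, $\Psi$ is bounded in $\BC_+$, and $\Psi_{12}\to0$,
$\Psi_{22}\to I_{m_2}$ as $\eta\to\infty$, uniformly in $\Re z$.

In \cite{FKRS}, the Weyl functions on $[0,l]$ are the holomorphic functions
satisfying $Y(l,z)^*jY(l,z)\ge0$ in a half-plane. Theorem 3.14 of that paper
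extends as follows.
\begin{Cy}
Let $v\in L^1(0,l)$, and let $\vp$ be a Weyl function on $[0,l]$. Then $\vp$ is
bounded in a half-plane, and $v$ is given by \eqref{rec1}, \eqref{rec2} with
$A=-\Phi'$.
\end{Cy}
\begin{proof}
The blocks of $Y(l,z)$ satisfy $Y_2=\Omega Y_1$ with $\|\Omega(z)\|\le1$.
Multiplying \eqref{key} by $[-\Omega\ \ I_{m_2}]$, we get
$\vp-\wh{A_l}=O(\E^{-2l\eta})$ for large $\eta$. Now apply Lemma \ref{LPW}.
\end{proof}

\section{Inverse problem on the semi-axis and description of Weyl functions}
By Lemma \ref{LA} and Theorem \ref{Tfin}, the map $v\mapsto A$ is a bijection
between the spaces $L^p_{loc}[0,\infty)$. Following \cite{SSR}, we call a function
$\vp$ holomorphic in $\BC_M$ a \emph{GW-function} if $\E^{-\I zx}Y(x,z)$ is bounded
on $[0,l]\times\BC_M$ for each $l$.

\begin{Tm}\label{Teq}
Let $v$ be locally summable, with the $A$-function $A$. The following properties
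of a function $\vp$ are equivalent, each being understood in some half-plane:
\begin{itemize}
\item[{\rm(i)}] $\vp$ is a regular Weyl function;
\item[{\rm(ii)}] $\vp$ is a GW-function;
\item[{\rm(iii)}] $\vp$ is holomorphic and bounded, and $\Phi(x)=-\int_0^xA$ a.e.
\end{itemize}
If {\rm(iii)} holds in $\BC_M$, then
\begin{equation}\label{Ybd}
\|Y(x,z)\|\le C\E^{(2M-\eta)x}\qquad(x\ge0,\ z\in\BC_M).
\end{equation}
\end{Tm}
\begin{proof}
Assume (iii). By Lemma \ref{LPW} and \eqref{key}, $\E^{-\I zx}Y(x,z)$ is bounded in
$\BC_M$ for each fixed $x$. On a line $\eta=M'>M$, \eqref{bas} bounds its norm by
$C\E^{2M'x}$, where $C=(1+\sup\|\vp\|^2)^{1/2}$. By the Phragm\'en--Lindel\"of
theorem this bound holds in $\BC_{M'}$. Letting $M'\to M$ we get \eqref{Ybd}, which
implies (ii), and also (i) in $\BC_{2M+1}$.

Assume (i) in $\BC_M$. By \eqref{bas}, every solution satisfies
$|y(l)|^2\le2\eta\int_l^\infty|y|^2$. Hence $\|Y(l,z)\|\le C\E^{\kappa\eta}$, with
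$C$ and $\kappa$ independent of $l\ge0$. The second row of \eqref{key} gives
$\vp-\wh{A_l}=O(\E^{(\kappa-l)\eta})$ for large $\eta$. This estimate extends to
$\BC_M$, because $\vp=O(\E^{\kappa\eta})$ by the case $l=0$. Given $l'$, take
$l\ge2l'+\kappa$. Since $\wh{A_l}-\wh{A_{l'}}=O(\E^{-2l'\eta})$, we obtain
$\vp-\wh{A_{l'}}=O(\E^{-2l'\eta})$. So $\vp$ is bounded, and Lemma \ref{LPW}
gives (iii).

Assume (ii). The case $x=0$ shows that $\vp$ is bounded, and \eqref{key} gives
$\vp-\wh{A_l}=O(\E^{-2l\eta})$ for every $l$. Again (iii) follows from
Lemma \ref{LPW}.
\end{proof}

\begin{Tm}\label{Tmain}
{\rm(a)} A locally summable potential $v$ has at most one regular Weyl function
$\vp$, and is uniquely recovered from it. Namely, $\Phi$ is found from \eqref{Phi},
then $A=-\Phi'$, and $v$ is given by \eqref{rec1} and \eqref{rec2}.

{\rm(b)} Let $1\le p\le\infty$. An $m_2\times m_1$ function $\vp$ is the regular
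Weyl function of a potential from $L^p_{loc}[0,\infty)$ if and only if it is
holomorphic and bounded in some half-plane and $\Phi$ is locally absolutely
continuous, with $\Phi(0)=0$ and $\Phi'\in L^p_{loc}[0,\infty)$.

{\rm(c)} Two potentials with regular Weyl functions $\vp$ and $\wt\vp$ coincide
a.e.\ on $(0,l)$ if and only if $\vp-\wt\vp=O(\E^{-2l\eta})$ in some half-plane.
\end{Tm}
\begin{proof}
By Theorem \ref{Teq}, $\vp$ is a regular Weyl function of $v$ precisely when it
is holomorphic and bounded and $\Phi=-\int_0^xA$. Hence (a) and (b) follow from
Theorem \ref{Tfin}. For (c), apply Lemma \ref{LPW} to $\vp-\wt\vp$ with $A_l=0$,
and use Theorem \ref{Tfin} once more.
\end{proof}

Proposition \ref{Pex} and Theorem \ref{Tmain} together give the next result, in
which nothing is assumed about $\vp$ beyond Definition \ref{DW}.
\begin{Tm}\label{Tsub}
If $\omega(v)<\pi/2$, then system \eqref{sys} has exactly one Weyl function, and
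$v$ is recovered from it as in Theorem \ref{Tmain}{\rm(a)}. In particular,
different potentials with $\omega<\pi/2$ have different Weyl functions.
\end{Tm}

\section{Non-uniqueness at the critical value}\label{NU}
\begin{Tm}\label{Tuni}
Let $m_1=m_2=1$ and $M\ge0$. Let $f$ be any function holomorphic in $\BC_M$, and
let $v_0\in L^1(0,l)$. There is a potential $v$, equal to $v_0$ on $(0,l)$ and
infinitely differentiable on $(l,\infty)$, such that $\omega(v)\le\pi/2$ and $f$
is the only Weyl function of $v$ in $\BC_M$.
\end{Tm}

The potential will consist of narrow pulses, which steer the solution
$u(x,z)[1\ \ f(z)]^T$ towards zero on larger and larger discs. Steering for all $z$
at once is the subject of ensemble control theory \cite{LK,BCR}. The additional
difficulty here is that the $L^2$ norm on the discs already treated must remain
small while a larger disc is treated. Lemma \ref{Lsq} uses the method of quantum
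signal processing \cite{LYC,H}, and the recursion in Lemma \ref{Lsyn} is in the
spirit of the Solovay--Kitaev theorem \cite{DN}.

\paragraph{1. Words and pulses.}
Put
\[
\zeta(z)=\frac{z-\I M-\I}{z-\I M+\I},\qquad
\Delta_\rho=\{z:|\zeta(z)|\le\rho\}\quad(0<\rho<1).
\]
These closed discs exhaust $\BC_M$. In this section $\|\cdot\|_\rho$ denotes the
maximum of the norm over $\Delta_\rho$. A \emph{letter} is a constant matrix from
$SU(2)$ or a function $\E^{\I tzj}$ with $-1\le t\le1$. A \emph{word} is a product
$W=L_n\cdots L_1$ of letters, and $W_k=L_k\cdots L_1$ $(0\le k\le n)$ are its
partial products. The \emph{size} of $W$ on $\Delta_\rho$ is
$\max(n,\max_k\|W_k\|_\rho)$.

\begin{La}\label{Lreal}
Given a word $W$, $\rho<1$ and $\delta>0$, there is a smooth potential on an
interval $[0,X]$, $X\ge1$, with the following properties. It vanishes on $[0,1]$
and near $X$, and its $L^1$ norm on each interval of length $1$ is at most $\pi/2$.
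For some constant diagonal unitary matrix $\Theta$ we have
$\|u(X,\cdot)-\Theta W\|_\rho<\delta$. Finally,
\[
\int_0^X|u(x,z)\xi|^2dx\le C_\rho\sum_k|W_k(z)\xi|^2+\delta|\xi|^2
\qquad(z\in\Delta_\rho,\ \xi\in\BC^2),
\]
where $C_\rho$ does not depend on $W$ or $\delta$.
\end{La}
\begin{proof}
Let $\Pi(c)=\exp\left[\begin{smallmatrix}0&c\\-\ov c&0\end{smallmatrix}\right]$
and $J=\Pi(\pi/2)$, so that $JjJ^{-1}=-j$. Replace each letter $\E^{\I tzj}$ by
$\E^{\I(2+t)zj}J\E^{2\I zj}J^{-1}$. Multiply the word on the right by
$J\E^{\I zj}J^{-1}\E^{\I zj}=I$, and merge adjacent constant factors. Each matrix
from $SU(2)$ is a diagonal unitary matrix times some $\Pi(c)$ with $|c|\le\pi/2$.
Diagonal factors can be moved to the left without changing the numbers $|c|$.

Thus, for some $\Theta$, the product $\Theta W$ consists of factors $\Pi(c)$,
$|c|\le\pi/2$, separated by factors $\E^{\I tzj}$, $1\le t\le3$, and its rightmost
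factor is of the second kind. A factor $\E^{\I tzj}$ corresponds to $v=0$ on an
interval of length $t$. For $\Pi(c)$ we take $v=c\psi$ on a short interval, where
$\psi\ge0$ is smooth, compactly supported in this interval, and has integral $1$.
As the interval shrinks, the corresponding fundamental solution tends to $\Pi(c)$
uniformly on $\Delta_\rho$, and the contribution of the interval to the integral
tends to zero. Each letter takes up free intervals of total length at most $5$.
Hence \eqref{bas} gives the required estimate.
\end{proof}

\paragraph{2. Approximation by short words.}
We use the following fact repeatedly. Suppose that all products $G_q\cdots G_p$ of
consecutive factors of $G_n\cdots G_1$ have norm at most $B\ge1$, that
$\|\wt G_k-G_k\|\le\delta$, and that $nB\delta\le1/2$. Then
\begin{equation}\label{pert}
\|\wt G_q\cdots\wt G_p-G_q\cdots G_p\|\le B\big((1+B\delta)^n-1\big)\le2nB^2\delta .
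\end{equation}
We also use \cite[Theorem 2]{H}: a Laurent polynomial of degree at most $n$ in
$\E^{\I a}$, with values in $SU(2)$ for real $a$, is the product of a constant
matrix from $SU(2)$ and at most $2n$ factors $U\E^{\I aj/2}U^*$ with $U\in SU(2)$.

\begin{La}\label{Lsq}
For large $N$ and $-1\le\tau\le1$, there is a product $L(a)$ of constant matrices
from $SU(2)$ and at most $4N^2$ factors $\E^{\I aj/2}$ such that
\[
\|L(a)-\E^{\I\tau a^2j}\|\le C\E^{-N}\qquad(a\in\BC,\ |a|\le N^{-2}),
\]
with an absolute constant $C$.
\end{La}
\begin{proof}
We have $(\arcsin s)^2=\sum_{k\ge1}c_ks^{2k}$, where $c_k>0$ and
$\sum c_k=\pi^2/4$. Put
\[
\theta(a)=\tau\sum_{k=1}^Nc_k\sin^{2k}a,\qquad
F(a)=\frac1{1+\E^{-2N}}\sum_{k=0}^N\frac{(\I\theta(a))^k}{k!}.
\]
Then $F$ is a trigonometric polynomial of degree at most $2N^2$. On $\BR$ the
function $\theta$ is real and $|\theta|<3$, so $0\le1-|F|^2\le4\E^{-2N}$ there for
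large $N$. By the Fej\'er--Riesz theorem, $1-|F|^2=|G|^2$ on $\BR$ for a
trigonometric polynomial $G$ of degree at most $2N^2$. Put
\[
L=\begin{bmatrix}F&G\\-G^\#&F^\#\end{bmatrix},\qquad F^\#(a)=\ov{F(\ov a)},\quad
G^\#(a)=\ov{G(\ov a)}.
\]
By the theorem just quoted, $L$ factors as required. Let $|a|\le N^{-2}$. Then
$\theta(a)=\tau a^2+O(\E^{-N})$, so $F$ and $F^\#$ equal
$\E^{\pm\I\tau a^2}+O(\E^{-N})$. Also $|G(a)|$ and $|G^\#(a)|$ are at most
$\E^{2N^2|\Im a|}\sup_\BR|G|\le2\E^{2-N}$.
\end{proof}

\begin{La}\label{Lsyn}
There is $c_0\in(0,1/10]$ with the following property. Given $0<\rho_-<\rho_+<1$,
there are $C$ and $N_0$ such that, whenever
\[
N\ge N_0,\qquad \rho_-\le\rho'<\rho\le\rho_+,\qquad \rho-\rho'\ge1/N,
\]
every holomorphic function $G:\Delta_\rho\to SL_2(\BC)$ with
$\|G-I\|_\rho\le c_0$ admits a word $W$ with $\|W-G\|_{\rho'}\le\E^{-N}$, whose
size on $\Delta_{\rho'}$ is at most $Q(N):=\exp(C\log^2N)$.
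\end{La}
\begin{proof}
It suffices to achieve the accuracy $\E^{-N/2}$, since $N$ may be doubled. Say that
a scalar function $a$ \emph{has cost} $\Lambda$ if, for each $X\in su(2)$ with
$\|X\|\le1$, some word of size at most $\Lambda$ on $\Delta_\rho$ differs from
$\E^{aX}$ by at most $\Lambda\E^{-N}$ on $\Delta_\rho$. The functions $1$ and $z$
have bounded cost.

{\bf Step 1.} Let $a$ and $b$ be bounded by an integer $B$ on $\Delta_\rho$ and have
cost $\Lambda\le\E^{N/4}$. We claim that, for large $N$, the functions $ta$
$(-1\le t\le1)$, $a+b$ and $ab$ have cost $N^C\Lambda$, where $C$ depends only on
$B$. The same holds for any function within $\E^{-N}$ of $a$.

Only the product needs an argument. Since $4ab=(a+b)^2-(a-b)^2$, it is enough to
treat $a^2$. Write $X=\I\tau UjU^*$, $D=BN^2$ and $a_0=a/D$. Then
\[
\E^{a^2X}=U\big(\E^{\I\tau a_0^2j}\big)^{D^2}U^* .
\]
Replace each $\E^{\I\tau a_0^2j}$ by $L(a_0)$ from Lemma \ref{Lsq}. By
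\eqref{pert} the total error is at most $N^C\E^{-N}$, and the powers of $L(a_0)$
involved are bounded by a constant. Products of consecutive factors inside
$L(a_0)$ have norm at most $\E^{2N^2|a_0|}\le\E^2$. We have thus obtained a product
of at most $N^C$ factors, all of whose consecutive products are bounded in terms
of $B$. Its nonconstant factors are $\E^{\I a_0j/2}=\E^{aX'}$, with $X'=\I j/(2D)$.
Replacing them by words and using \eqref{pert} again, we get the claim.

Consequently, a function obtained from $1$ and $z$ by $O(\log N)$ successive layers
of these operations has cost $\exp(C\log^2N)$, provided that all intermediate
functions are bounded by a constant independent of $N$.

{\bf Step 2.} The disc $\Delta_{\rho_+}$ is disjoint from its complex conjugate. By
Runge's theorem, there is a polynomial $p$ with real coefficients such that
$|p-\I|\le1/10$ on $\Delta_{\rho_+}$. The map $p\mapsto p(3+p^2)/2$ replaces the
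error $e=p-\I$ by $(3\I e^2+e^3)/2$. So $O(\log N)$ layers give the constant $\I$
to within $\E^{-N}$, and bounded complex constants become available.

Next, let $z_*=\I M-\I$, and fix a polynomial $q$ with $|1-(z-z_*)q|\le1/2$ on
$\Delta_{\rho_+}$. The map $q\mapsto q(2-(z-z_*)q)$ squares this error. So another
$O(\log N)$ layers give $\zeta=1-2\I/(z-z_*)$, and hence $s=\zeta/\rho$.

Let $F=\sum c_ns^n$ be holomorphic with $\|F\|_\rho\le1$, so that $|c_n|\le1$. Let
$R$ be a power of two in $[2N^2,4N^2]$, and put $F_R=\sum_{n<R}c_ns^n$. Repeated
squaring and pairwise averaging give $F_R/R$ in $O(\log N)$ further layers, with
bounded intermediate functions. Hence $F_R/R$ has cost $\exp(C\log^2N)$. On
$\Delta_{\rho'}$ we have $|s|\le1-1/N$, so $|F-F_R|\le N\E^{-2N}$. Apply
\eqref{pert} to $\E^{FX}=(\E^{FX/R})^R$ on $\Delta_{\rho'}$. This gives a word of
size $\exp(C\log^2N)$ within $\exp(C\log^2N)\E^{-N}$ of $\E^{FX}$.

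{\bf Step 3.} Let $X_1,X_2,X_3$ be a basis of $su(2)$ with $\|X_k\|=1$. If $c_0$ is
small, the inverse function theorem gives $G=\E^{F_1X_1}\E^{F_2X_2}\E^{F_3X_3}$
with holomorphic $F_k$ and $\|F_k\|_\rho\le1$. Apply Step 2 to the three factors.
\end{proof}

\paragraph{3. Enlarging the disc.}
A holomorphic function $y:\BC_M\to\BC^2\setminus\{0\}$ is called \emph{aligned} on
$\Delta_\rho$ if $|y_2|<|y_1|/2$ there. The point of the next lemma is that its
constant does not depend on the behaviour of $y$ outside $\Delta_\rho$.

\begin{La}\label{Lenl}
Let $0<\rho<1$, $\gamma=1-\rho$, $\ve=\gamma^2/40$ and $\rho^*=(1+\ve)\rho$. There is
a constant $C(\rho)$ with the following property. For every $y$ aligned on
$\Delta_\rho$ and every $\delta>0$, there is a word $W$ such that $Wy$ is aligned
on $\Delta_{\rho^*}$ and
\[
\|Wy\|_{\rho^*}<\delta,\qquad \sum_k\|W_ky\|^2_{\rho^2}\le C(\rho)\|y\|_\rho^2 .
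\]
\end{La}
\begin{proof}
Assume $\|y\|_\rho=1$. We use the coordinate $s=\zeta/\rho$ and put $R=1+2\ve$, so
that $\rho R<1$. The disc $\Delta_{\rho^2}$ is $\{|s|\le1-\gamma\}$. Constants $C$
depend only on $\rho$.

{\bf Step 1.} There is a function $g$, holomorphic near $\{|s|\le R\}$, such that
$\sigma:=y_1+gy_2$ has no zeros in this disc and $|g|\le1$ for $|s|\le1$. (This is
the familiar stable rank one argument; cf.\ \cite{JMW}.) If $y_2\equiv0$, take
$g=0$. Otherwise let $\lambda=\log y_1$ near $\{|s|\le1\}$. Since $y_1\ne0$ at the
zeros of $y_2$, Hermite interpolation gives a polynomial $p(s)$ such that
$(\E^p-y_1)/y_2$ is holomorphic for $|s|\le R$ and $\chi=(\lambda-p)/y_2$ is
holomorphic for $|s|\le1$. For a polynomial $q$ put
\[
g=(\E^{p+qy_2}-y_1)/y_2 .
\]
Then $\sigma=\E^{p+qy_2}$. For $|s|\le1$ we have $g=y_1(\E^{(q-\chi)y_2}-1)/y_2$,
which is small if $q$ is close to $\chi$.

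Put $r=y_2/\sigma$. For $|s|\le1$ we have $|\sigma|\le2$ and $|r|\le1$. Hence the
Taylor coefficients $g_n$, $r_n$ of $g$, $r$ have modulus at most $1$. For
polynomials $\alpha,\beta,\kappa$ in $s$ put
\[
T=\begin{bmatrix}\E^{-\kappa}&0\\0&\E^{\kappa}\end{bmatrix}
\begin{bmatrix}1&0\\-\beta&1\end{bmatrix}\begin{bmatrix}1&\alpha\\0&1\end{bmatrix}.
\]
Then
\begin{equation}\label{Ty}
Ty=\col{\E^{-\kappa}\big(\sigma-(g-\alpha)y_2\big)}
{\E^{\kappa}\big((r-\beta)\sigma+\beta(g-\alpha)y_2\big)} .
\end{equation}

{\bf Step 2.} We construct a path of matrix functions $T$, starting from
$\alpha=\beta=\kappa=0$. For $0\le k\le n$ put $w=\E^{2\pi\I k/(n+1)}s$ and
\[
P_{n,k}=\frac{\E^{-2\pi\I kn/(n+1)}(1+w)^{2n}}{(n+1)\binom{2n}{n}},\qquad
\kappa_{n,k}=\frac{\gamma n(1-w)}8 .
\]
By the binomial formula, $\sum_{k=0}^nP_{n,k}=s^n$. Since
$(n+1)\binom{2n}n\ge4^n$, we have
\begin{equation}\label{Pnk}
|P_{n,k}|\le\Big|\frac{1+w}2\Big|^{2n}\le
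\exp\Big(-\frac{n(1-\Re w)}2+\frac{n(|w|^2-1)}4\Big).
\end{equation}
The path consists of rounds $n=0,1,\dots$ In round $n$ we make the following three
linear moves for $k=0,\dots,n$ in turn: move $\kappa$ to $\kappa_{n,k}$; add
$g_nP_{n,k}$ to $\alpha$; add $r_nP_{n,k}$ to $\beta$. After round $n$, the
polynomials $\alpha$ and $\beta$ are the Taylor polynomials of degree $n$ of $g$
and $r$.

Consider round $n$ on the disc $|s|\le R$. By \eqref{Pnk},
\[
|P_{n,k}|\le\E^{2\ve n},\qquad
|P_{n,k}|\,\E^{2|\Re\kappa_{n,k}|}\le\E^{3\ve n},\qquad
|\alpha|,|\beta|\le(2n+1)\E^{2\ve n}.
\]
Let a dot denote the derivative along the path. In the three kinds of moves,
$\|\dot TT^{-1}\|$ is bounded, respectively, by
\[
|\dot\kappa|,\qquad |\dot\alpha|\,\E^{2|\Re\kappa|}(1+|\beta|^2),\qquad
|\dot\beta|\,\E^{2|\Re\kappa|}.
\]
So round $n$ can be cut into
\begin{equation}\label{nu}
\nu_n\le C(n+1)^3\E^{7\ve n}
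\end{equation}
steps whose increments $T_{\rm new}T_{\rm old}^{-1}$ are within $c_0$ of $I$ for
$|s|\le R$. Moreover, $\|T^{\pm1}\|\le C\E^n$ on this disc.

On the disc $|s|\le1-\gamma$ we have $|P_{n,k}|\le\E^{-\gamma n}$. Hence, throughout
round $n$,
\[
|g-\alpha|+|r-\beta|\le C(n+1)\E^{-\gamma n},\qquad
\gamma^2(n-1)/8\le\Re\kappa\le\gamma n/4 .
\]
Since $\gamma^2/8=5\ve$, formula \eqref{Ty} gives
\begin{equation}\label{gain}
\|Ty\|_{\rho^2}\le C\E^{-5\ve n}.
\end{equation}

We end the path with a \emph{closing round}. For some large $n$, in place of round
$n$, we only move $\kappa$ linearly to the constant $\ve n/4$. This takes
$\nu_n\le Cn$ steps. During them $\|T^{\pm1}\|\le C\E^n$ for $|s|\le R$, and
$\ve n/4\le\Re\kappa\le\gamma n/4$ for $|s|\le1-\gamma$. Therefore
$\|Ty\|_{\rho^2}\le C\E^{-\ve n/4}$.

For $|s|\le1+\ve$, the remainders $g-\alpha$ and $r-\beta$ are
$O\big(((1+\ve)/R)^n\big)=O(\E^{-0.9\ve n})$, with constants which may depend on
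$y$. By \eqref{Ty}, at the end of the path we have
\begin{equation}\label{end}
Ty=\E^{-\ve n/4}\col{\sigma+o(1)}{o(1)}\quad\text{uniformly on }\Delta_{\rho^*}
\qquad(n\to\infty).
\end{equation}

{\bf Step 3.} We follow this path by a word. Put
\[
\rho_n=\rho\Big(1+\ve+\frac{\ve}{n+1}\Big),\qquad N_n=N_*(n+1)^2 .
\]
Here $N_*$ depends only on $\rho$, and is so large that
$\rho_n-\rho_{n+1}\ge1/N_n$ and Lemma \ref{Lsyn} applies with $\rho_-=\rho$,
$\rho_+=\rho R$.

Suppose that at the start of round $n$ the word built so far equals $G_nT$, with
$\|G_n-I\|_{\rho_n}\le c_0$. For $n=0$ this holds with the empty word. Since
$\det G_n=1$, we also have $\|G_n^{-1}-I\|_{\rho_n}\le c_0$. Using Lemma
\ref{Lsyn}, we append on the left $\nu_n+1$ words. They approximate first
$G_n^{-1}$, and then the increments of the round, to within $\E^{-N_n}$ on
$\Delta_{\rho_{n+1}}$.

Consecutive products of the exact factors have norm at most $C\E^{2n}$. By
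\eqref{pert}, after each appended word the whole product equals $GT$, where $T$ is
the current point of the path and
\[
\|G-I\|_{\rho_{n+1}}\le C(\nu_n+1)\E^{6n-N_n}\le c_0 ,
\]
provided $N_*$ is large enough. This completes the induction, which covers the
closing round as well.

Round $n$ adds at most $(\nu_n+1)Q(N_n)$ partial products $W_k$. For each of them,
$\|W_ky\|_{\rho^2}\le2Q(N_n)\|Ty\|_{\rho^2}$, with $T$ a point of this round. By
\eqref{nu} and \eqref{gain}, the ordinary rounds contribute to
$\sum_k\|W_ky\|_{\rho^2}^2$ at most
\[
C\sum_{n=0}^\infty(n+1)^3Q(N_n)^3\E^{7\ve n-10\ve n}<\infty .
\]
The closing round contributes at most $CnQ(N_n)^3\E^{-\ve n/2}$, which is bounded
in $n$. Both bounds depend only on $\rho$.

Finally, $Wy=GTy$ with $\|G-I\|_{\rho^*}\le1/10$, and $\sigma$ has no zeros in
$\Delta_{\rho^*}$. By \eqref{end}, if the closing round is taken late enough, then
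$Wy$ is aligned on $\Delta_{\rho^*}$ and $\|Wy\|_{\rho^*}<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tuni}]
Put $v=v_0$ on $(0,l)$. We continue $v$ by successive blocks from Lemma
\ref{Lreal}, and write $y(x,z)=u(x,z)[1\ \ f(z)]^T$. This vector is holomorphic in
$\BC_M$ and does not vanish.

For the first block, take as the word a matrix from $SU(2)$ which annihilates the
second component of $y(l,\I M+\I)$. If the accuracy is sufficient, then at the end
$x_1$ of this block $y(x_1,\cdot)$ is aligned on some disc $\Delta_{\rho_1}$. Define
$\rho_{k+1}=\rho_k^*$ as in Lemma \ref{Lenl}. The sequence $\rho_k$ increases to $1$.
Put $B_k=C_{\rho_{k+1}}C(\rho_k)+1$, with the constants of Lemmas \ref{Lreal} and
\ref{Lenl}. These numbers are now fixed.

Suppose that $v$ is defined up to $x_k$ and that $y(x_k,\cdot)$ is aligned on
$\Delta_{\rho_k}$. Apply Lemma \ref{Lenl} to this function, and then apply Lemma
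\ref{Lreal} on $\Delta_{\rho_{k+1}}$ to the resulting word. Alignment is preserved
by the factor $\Theta$ and by small perturbations. Taking $\delta$ small in both
lemmas, we continue $v$ up to some $x_{k+1}\ge x_k+1$ so that $y(x_{k+1},\cdot)$ is
aligned on $\Delta_{\rho_{k+1}}$ and
\begin{gather*}
B_{k+1}\|y(x_{k+1},\cdot)\|^2_{\rho_{k+1}}\le2^{-k-1},\\
\int_{x_k}^{x_{k+1}}|y(x,z)|^2dx\le B_k\|y(x_k,\cdot)\|^2_{\rho_k}
\qquad(z\in\Delta_{\rho_k^2}).
\end{gather*}
For $k\ge2$ the last integral is therefore at most $2^{-k}$. Each $z\in\BC_M$ lies
in $\Delta_{\rho_k^2}$ for all large $k$. Hence $y(\cdot,z)\in L^2(0,\infty)$, that
is, $f$ is a Weyl function in $\BC_M$.

Since $\det u=1$, two linearly independent solutions cannot both be square
integrable. So the Weyl function is unique. By Lemma \ref{Lreal}, $v$ is smooth on
$(l,\infty)$ and $\omega(v)\le\pi/2$.
\end{proof}

\begin{Cy}
For all $m_1,m_2\ge1$, there is a nonzero smooth potential with $\omega(v)=\pi/2$
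whose only Weyl function in $\BC_+$ is $\vp\equiv0$, the Weyl function of $v=0$.
Thus the inequality in Theorem \ref{Tsub} cannot be replaced by
$\omega(v)\le\pi/2$, and regularity cannot be omitted in Theorem \ref{Tmain}.
\end{Cy}
\begin{proof}
Apply Theorem \ref{Tuni} with $M=0$, $f=0$ and a nonzero $v_0\in C_0^\infty(0,l)$.
Take the resulting function as the entry $v_{11}$, and let the other entries of $v$
vanish. The system splits into the scalar system and equations without potential.
Its square integrable solutions are exactly the linear combinations of the first
$m_1$ columns of $u$. Hence $\vp\equiv0$ is the only Weyl function. Theorem
\ref{Tsub} excludes $\omega(v)<\pi/2$.
\end{proof}

\begin{Rk}
Theorem \ref{Tuni} describes all Weyl functions of locally summable scalar
potentials, and Theorem \ref{Tmain} describes the regular ones for all $m_1,m_2$.
We do not give a description, in terms of $\vp$ alone, of the smaller class
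corresponding to $\omega(v)<\pi/2$.
\end{Rk}

\end{document}
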